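# Zeros of sections of homogeneous vector bundles and Tevelev's stratification conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Tevelev's rank stratification conjecture for every parabolic subgroup, with explicit strata and an explicit rank formula. We then solve the geometric problem behind it for all generalized Grassmannians. A nontrivial irreducible globally generated homogeneous bundle has all the nonzero Chern classes allowed by its rank and the dimension of the base, apart from four series and five sporadic bundles. We also decide which direct sums of such bundles on ordinary Grassmannians have a nowhere vanishing section, and we prove a nonvanishing theorem on arbitrary flag varieties.

## 1. Introduction

Let $G$ be a simply connected semisimple complex group and $P$ a parabolic subgroup, with Levi subgroup $L$ and nilradical $\mathfrak n\subset\mathfrak p$. Put $X=G/P$ and $N=\dim X$. For a $G$-module $V$ put
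$$U=V^{\mathfrak n},\qquad E_V=G\times_PU^*,\qquad r=\dim U .$$
By the Borel–Weil theorem, $H^0(E_V)=V^*$, and the $E_V$ are exactly the globally generated completely reducible homogeneous bundles. We write $E_\lambda$ when $V=V(\lambda)$ is irreducible.

When does a general section of $E_V$ vanish somewhere? The condition $r\le N$ is necessary but not sufficient.

### Previous results

On the Grassmannian $\mathrm{Gr}(m,n)$, with tautological bundles $\mathcal U$ and $\mathcal Q$, this question includes the existence of isotropic subspaces of general tensors. Tevelev [T2] answered it for $S^j\mathcal U^*$ and $\Lambda^j\mathcal U^*$. Anzaldo [A] extended his answer to all Schur functors $S_\mu\mathcal U^*$. Sums of copies of $\Lambda^2\mathcal U^*$ were treated by Buhler, Gupta and Harris [BGH], sums of symmetric powers by Debarre and Manivel [DM], and sums of copies of $\Lambda^j\mathcal U^*$ by Chen, Xu and Ye [CXY]. On other homogeneous spaces I know only of results for particular bundles, such as [H, O].

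With such problems in view, Tevelev made the following conjecture [T1, T2]. An irreducible $G$-module $W$ has a unique maximal proper $P$-submodule $M$, and each $x\in\mathfrak g/\mathfrak p$ induces a map $\Psi_W(x):M\to W/M$. *There should be one finite algebraic stratification of $\mathfrak g/\mathfrak p$ along whose strata $\operatorname{rk}\Psi_W$ is constant for every $W$.* In [T1] he proved this when $P$ has finitely many orbits on $\mathfrak g/\mathfrak p$, or is "Moore–Penrose" in all degrees but one. That covers $SL_n$ and $G_2$.

### New results

Let $\Pi$ be the Dynkin diagram, with Bourbaki's numbering, and let $\Sigma\subset\Pi$ be the set of nodes outside $L$. For $J\subset\Pi$, let $\Phi_J^+$ be the positive roots supported on $J$, and let $\partial J$ be the nodes outside $J$ adjacent to $J$. Call $J$ *admissible* if each of its connected components meets $\Sigma$. Put $R=\Pi\setminus(\Sigma\cup J\cup\partial J)$ and
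$$r_J(\lambda)=\prod_{\beta\in\Phi_R^+}\frac{(\lambda+\rho,\beta)}{(\rho,\beta)}\quad\text{if }J\cap\operatorname{supp}\lambda=\varnothing,\qquad r_J(\lambda)=0\quad\text{otherwise.}$$

**Theorem A.** *Tevelev's conjecture holds for every $P$. The space $\mathfrak g/\mathfrak p$ is a disjoint union of locally closed sets $\mathcal X_J$, indexed by the admissible sets, such that*
$$\operatorname{rk}\Psi_{V(\lambda)^*}(x)=r_\varnothing(\lambda)-r_J(\lambda)\qquad\text{for all }x\in\mathcal X_J\text{ and all }\lambda .$$

Let $\tau(E)$ be the largest $i$ with $c_i(E)\ne0$. For $E=E_V$, all lower Chern classes are then nonzero, and a general section has a zero exactly when $\tau(E)=r$ (Lemma 3.1). Call $E$ *defective* if $\tau(E)<\min(r,N)$.

**Theorem B.** *Let $G$ be simple, $P$ maximal and $\lambda\neq0$. Up to diagram automorphisms, the defective bundles $E_\lambda$ are exactly the following.*

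| | $X$ | $E$ | $r$ | $N$ | $\tau(E)$ |
|---|---|---|---|---|---|
| 1 | $\mathrm{Gr}(m,n)$, $\frac n2<m\le n-2$ | $S^2\mathcal U^*$ | $\binom{m+1}2$ | $m(n-m)$ | $N-\binom{n-m}2$ |
| 2 | $\mathrm{Gr}(m,n)$, $\frac n2+1\le m<n$ | $\Lambda^2\mathcal U^*$ | $\binom m2$ | $m(n-m)$ | $N-\binom{n-m+1}2$ |
| 3 | $\mathrm{Gr}(n-1,n)$, $n\ge6$ even | $\Lambda^{n-2}\mathcal U^*$ | $n-1$ | $n-1$ | $n-2$ |
| 4 | $\mathrm{Gr}(5,7)$ | $\Lambda^3\mathcal U^*$ | 10 | 10 | 9 |
| 5 | $D_n/P_n$, $n\ge4$ | $E_{\omega_1}$ | $n$ | $\binom n2$ | $n-1$ |
| 6 | $B_3/P_1$ | $E_{\omega_3}$ | 4 | 5 | 3 |
| 7 | $D_6/P_1$ | $E_{\omega_6}$ | 16 | 10 | 9 |
| 8 | $C_3/P_1$ | $E_{\omega_3}$ | 5 | 5 | 4 |
| 9 | $E_6/P_1$ | $E_{\omega_6}$ | 10 | 16 | 9 |

*In particular, a general section of $E_\lambda$ has a zero if and only if $r\le N$ and $E_\lambda$ is not in the table.*

The bundles in the table are familiar. For example, rows 3, 6 and 8 underlie the null correlation, Ottaviani and Horrocks bundles. What is new is that the list is complete.

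**Theorem C.** *Let $E=\bigoplus E_{\lambda_j}$ on $\mathrm{Gr}(m,n)$, with no summand equal to $\mathcal U^*$ or $\mathcal Q$. A general section of $E$ has a zero if and only if $r\le N$ and a general section of each summand has a zero.*

A general section of $\mathcal U^*$ or $\mathcal Q$ vanishes on a smaller Grassmannian, on which the other summands remain completely reducible. So Theorems B and C answer the question for every $E_V$ on every ordinary Grassmannian.

**Theorem D.** *Let $G/P$ be arbitrary and $E=\bigoplus E_{\lambda_j}$, with each $\det E_{\lambda_j}$ ample. Suppose that, for each $j$ and each simple factor $H$ of $L$ acting nontrivially on the fibre of $E_{\lambda_j}$:*

* *$\operatorname{rk}E_{\lambda_j}\ge2\dim H$;*
* *if $H=SL_m$, the fibre is not a multiple of $\mathbb C^m$ or of its dual.*

*Then $E$ is not defective.*

For irreducible $E$ the ampleness hypothesis loses nothing, since $E$ descends to the flag variety on which its determinant is ample. I do not obtain a complete list of defective bundles in higher Picard rank. Section 9 shows that new ones occur there.

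## 2. Proof of Theorem A

Fix a Borel subgroup $B\subset P$ and a maximal torus in $B\cap L$. Identify $\mathfrak g/\mathfrak p$ with the opposite nilradical $\mathfrak n^-$. We use two standard facts [ABS]. The weight spaces of the centre of a Levi subalgebra on the nilradical are irreducible modules, and those containing simple root vectors generate the nilradical.

For admissible $J$, let $\mathfrak s_J$ be the semisimple subalgebra with diagram $J$. Let $Q_J\supset B$ be the parabolic subgroup with Levi diagram $J\cup R$. Write $\mathfrak u_J$ for its nilradical and $\mathfrak u_J^-$ for the opposite one. Since $J$ and $R$ are orthogonal,
$$\mathfrak a_J=\mathfrak s_J\oplus\mathfrak u_J$$
is an ideal of $\mathfrak q_J$. Let $A_J$ be the corresponding connected group. We have $\mathfrak n\subset\mathfrak a_J$ and $\mathfrak n^-\cap\mathfrak q_J=\mathfrak n^-\cap\mathfrak s_J$.

**Lemma 2.1.** *The algebra $\mathfrak a_J$ is generated by $\mathfrak n$ and $\mathfrak s_J$, and $\dim V(\lambda)^{A_J}=r_J(\lambda)$.*

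*Proof.* The subalgebra generated by $\mathfrak n$ and $\mathfrak s_J$ is normalized by the Levi subalgebra of $\mathfrak q_J$. For $\alpha\notin J\cup R$, the irreducible Levi module containing $e_\alpha$ meets $\mathfrak n$. This is clear for $\alpha\in\Sigma$. For $\alpha\in\partial J$, use the root $\alpha+\sum_{\beta\in J_1}\beta$, where $J_1$ is a component of $J$ adjacent to $\alpha$. These modules generate $\mathfrak u_J$, which proves the first claim.

The space $V(\lambda)^{\mathfrak u_J}$ is the irreducible Levi module of highest weight $\lambda$. The ideal $\mathfrak s_J$ acts on it trivially if $J\cap\operatorname{supp}\lambda=\varnothing$, and without invariants otherwise. Now apply Weyl's dimension formula. ∎

Overgroups of unipotent radicals were studied by Timmesfeld [Ti]. Here is a direct proof of the statement we need.

**Proposition 2.2.** *Let $H\subset G$ be a closed connected subgroup with $\mathfrak n\subset\mathfrak h$. After conjugating $H$ by an element of $L$, there is an admissible $J$ with $A_J\subset H\subset Q_J$.*

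*Proof.* Let $Q$ be minimal among the parabolic subgroups containing $H$. Choose a Borel subalgebra $\mathfrak b'\subset\mathfrak q$ whose nilradical contains $\mathfrak n$. Taking orthogonal complements for the Killing form gives $\mathfrak b'\subset\mathfrak p$. After conjugating by $L$, we may therefore assume $B\subset Q$.

Let $\mathfrak m$ be the standard Levi subalgebra of $\mathfrak q$, and let $J$ be the union of those components of its diagram that meet $\Sigma$. Then $H\subset Q\subset Q_J$.

The image of $H$ in the Levi quotient of $Q$ lies in no proper parabolic subgroup, so it is reductive [BT]. Hence the Killing form of $\mathfrak g$ is nondegenerate on its Lie algebra $\bar{\mathfrak h}$. Write $\mathfrak m=\bar{\mathfrak h}\oplus\mathfrak c$, with $\mathfrak c$ the orthogonal complement. Since $\mathfrak n\cap\mathfrak m\subset\bar{\mathfrak h}$, we have $\mathfrak c\subset\mathfrak p\cap\mathfrak m$. Therefore
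$$[\mathfrak n\cap\mathfrak m,\mathfrak c]\subset(\mathfrak n\cap\mathfrak m)\cap\mathfrak c=0 .$$
The centralizer of $\mathfrak c$ in $\bar{\mathfrak h}$ is an ideal of $\mathfrak m$. It contains $\mathfrak n\cap\mathfrak m$, so it contains $\mathfrak s_J$.

By the Levi–Malcev theorem, $\mathfrak h\supset\operatorname{Ad}(v)\mathfrak s_J$ for some $v$ in the unipotent radical of $Q$. As $v\in B$, it normalizes both $\mathfrak n$ and $\mathfrak a_J$. Lemma 2.1 gives $\mathfrak h\supset\operatorname{Ad}(v)\mathfrak a_J=\mathfrak a_J$. ∎

*Proof of Theorem A.* For $x\in\mathfrak n^-$, let $H(x)$ be the group generated by $\exp\mathfrak n$ and $\exp\mathbb Cx$. After conjugating $x$ by $L$, we have $A_J\subset H(x)\subset Q_J$. Then $x\in\mathfrak n^-\cap\mathfrak q_J\subset\mathfrak a_J$, so $H(x)=A_J$. The set $J=J(x)$ is determined by $x$, because $\alpha\notin J$ if and only if $V(\omega_\alpha)^{H(x)}\neq0$.

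The same criterion shows that
$$\{x:J(x)\subset J\}=L\cdot(\mathfrak n^-\cap\mathfrak q_J).$$
This set is closed, since $\mathfrak n^-\cap\mathfrak q_J$ is stable under $B\cap L$. Hence $\mathcal X_J=\{x:J(x)=J\}$ is locally closed.

For $V=V(\lambda)$ and $W=V^*$ we have $M=U^\perp$. The transpose of $\Psi_W(x)$ is, up to sign, $x:U\to V/U$. Since $V=U\oplus\mathfrak n^-V$, its kernel is $\{u\in U:xu=0\}=V^{H(x)}$. This has dimension $r_{J(x)}(\lambda)$. ∎

## 3. Two inequalities for defective bundles

Let $V$ be any $G$-module, $E=E_V$ and $M=U^\perp\subset V^*$. The sections having a zero form the closed irreducible cone $Y=GM$. Put
$$k=\operatorname{codim}Y,\qquad t=N-r+k .$$
The map $G\times_PM\to Y$ shows that $t$ is the dimension of the zero locus of a general member of $Y$.

**Lemma 3.1.** *We have $c_i(E)\ne0$ if and only if $0\le i\le r-k=N-t$. So $E$ is defective if and only if $k>0$ and $t>0$.*

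*Proof.* Let $1\le i\le r$. The locus where $r-i+1$ general sections are dependent is empty or of pure codimension $i$, and it represents $c_i(E)$ [F, Ch. 14]. It is nonempty exactly when the span of these sections meets $Y\setminus\{0\}$, that is, when $k\le r-i$. ∎

For admissible $J$ put $U_J=V^{A_J}\subset U$ and
$$r_J=\dim U_J,\quad d=\dim(\mathfrak n\cap\mathfrak s_J),\quad \ell=\dim(\mathfrak l\cap\mathfrak u_J^-),\quad s=r_J+\ell,\quad\gamma=r-s .$$
Call $u\in U_J$ *exact* if $y\mapsto yu$ is injective on $\mathfrak u_J^-$. This is an open condition. For exact $u$, the space
$$T_u=U_J+\mathfrak lu=U_J\oplus(\mathfrak l\cap\mathfrak u_J^-)u$$
has dimension $s$, and $\dim\mathfrak n^-u=N-d$. So if exact vectors exist, $LU_J$ has dimension $s$ and codimension $\gamma$ in $U$.

**Proposition 3.2.** *For general $\phi\in M$, the conormal space of $Y$ at $\phi$ is*
$$K_\phi=\{u\in U:\phi(\mathfrak n^-u)=0\}.$$
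*There is an admissible $J$ such that a general $u\in K_\phi$ is $L$-conjugate to an exact vector of $U_J$. For this $J$,*
$$k=s-(N-d),\qquad t=d-\gamma .$$

*Proof.* The differential of $G\times M\to V^*$ at $(1,\phi)$ has image $M+\mathfrak g\phi$, whose annihilator is $K_\phi$. Generic smoothness gives the first claim.

Proposition 2.2, applied to connected stabilizers, shows that every $u\in U$ is $L$-conjugate to an exact vector of some $U_J$. So $\{(u,\phi):u\in K_\phi\}\subset U\times M$ is a finite union of sets $\mathcal I_J$. Each nonempty $\mathcal I_J$ is irreducible, being the image of a vector bundle over an open subset of $L\times U_J$. Projecting to $U$ shows that it has dimension $s+\dim M-(N-d)$.

Over a dense open subset of $M$, the spaces $K_\phi$ form a vector bundle of rank $k$. Some $\mathcal I_J$ meets this bundle in a dense subset, which is also open in $\mathcal I_J$. Comparing dimensions gives the formula for $k$, and the formula for $t$ follows. ∎

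Thus a defective bundle has an admissible $J$, with nonzero exact vectors, such that
$$s>N-d,\qquad\gamma<d. \tag{1}$$
In particular
$$\gamma/r<d/N. \tag{2}$$

We need one more observation. Suppose $U=U_1\otimes U_2$, where the $U_i$ are modules for complementary factors of $L$, and correspondingly $U_J=U_{1,J}\otimes U_{2,J}$. For $u\in U_J$ we have $U_J+\mathfrak lu\subset U_1\otimes U_{2,J}+U_{1,J}\otimes U_2$. Hence
$$\operatorname{codim}LU_J\ \ge\ \dim(U_1/U_{1,J})\cdot\dim(U_2/U_{2,J}). \tag{3}$$

## 4. Two numerical lemmas

The first lemma is a variant of inequalities in [T2] and [A].

**Lemma 4.1.** *Let $\mu$ be a partition with at most $b$ rows and $|\mu|\ge2$. Let $m=a+b$ with $a\ge1$, and put $f(x)=\dim S_\mu\mathbb C^x/x$. Then $f(m)-f(b)\ge a/2$. Moreover $f(m)-f(b)\ge a$, unless*

* *$|\mu|=2$, or*
* *$\mu=(1^b)$ with $b\ge3$, and either $a=1$ or $(a,b)=(2,3)$.*

*Proof.* If $|\mu|=2$, then $f$ is linear with slope $1/2$. Let $|\mu|\ge3$, with $h$ rows. By the hook content formula, $f$ is convex for $x\ge h$.

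For $\mu=(1^h)$, the first two increments starting at $h$ are $1-1/h$ and $(h-1)/2$. For $h=3$ the third is $4/3$. This settles columns.

For $\mu_1\ge2$ it suffices to prove $f(h+1)-f(h)\ge1$. Weyl's formula gives
$$\frac{\dim S_\mu\mathbb C^{h+1}}{\dim S_\mu\mathbb C^h}=\prod_{i=1}^h\frac{\mu_i+h+1-i}{h+1-i}\ge h+2 .$$
So $f(h+1)-f(h)\ge\frac12\dim S_\mu\mathbb C^h$, which suffices unless $\mu=(j^h)$. In that case the increment is $\frac1{h+1}\binom{h+j}h-\frac1h\ge1$. ∎

Let $C$ be a connected Dynkin diagram, $R\subset C$, and $\lambda\neq0$ a dominant weight of $C$. Put $p_R(\lambda)=\dim V_R(\lambda)/\dim V_C(\lambda)$, where $V_R(\lambda)$ is the irreducible module of the Levi subalgebra with diagram $R$.

**Lemma 4.2.**

(a) *$p_R(\lambda)$ does not increase when $R$ shrinks or when a dominant weight is added to $\lambda$.*

(b) *If $C=A_{m-1}$, $b\notin R$, and $\operatorname{supp}\lambda$ meets $\{1,\dots,b\}$, then $p_R(\lambda)\le b/m$.*

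(c) *If $C$ is not of type $A$ and $R\ne C$, then $p_R(\lambda)\le1/2$.*

*Proof.* Part (a) follows from $p_R(\lambda)=\prod_{\beta\in\Phi_C^+\setminus\Phi_R^+}(\rho,\beta)/(\lambda+\rho,\beta)$. So we may take $\lambda$ fundamental and $R=C\setminus\{\alpha\}$. Part (b) is then $\binom bj/\binom mj\le b/m$.

In (c), $V_R(\lambda)$ is the top piece of the grading of $V_C(\lambda)$ defined by $\alpha$. If $-w_0$ fixes $\lambda$ or $\alpha$, the bottom piece has the same dimension. The remaining modules are the half-spin modules of $D_j$ with $j\ge5$ odd, and the $E_6$-modules of dimensions $27$ and $351$. In these remaining cases the top piece has dimension at most $j$, $10$ and $45$ respectively. ∎

## 5. Theorem B for the classical groups

In Sections 5 and 6, $G$ is simple, $\Sigma=\{\sigma\}$, $\lambda\ne0$, and $E_\lambda$ is defective. We show that $E_\lambda$ is of one of the kinds in the table.

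Take $J$ from Proposition 3.2. Since $d>0$, it is connected and contains $\sigma$. Since $U_J\ne0$, it is disjoint from $\operatorname{supp}\lambda$. Moreover,
$$\text{every connected component of }\Pi\setminus J\text{ meets }\operatorname{supp}\lambda. \tag{4}$$
Otherwise the node $\alpha\in\partial J$ of such a component is orthogonal to all weights of $U_J$. Since $e_\alpha$ kills $U_J$, so does $e_{-\alpha}$, contrary to exactness.

Call a factor of $L$ *active* if its derived group acts nontrivially on $U$.

### 5.1. Type A

Let $X=\mathrm{Gr}(m,m+c)$, so $E=S_\mu\mathcal U^*\otimes S_\nu\mathcal Q$. Write $J=\{b+1,\dots,m+a'-1\}$, $a=m-b$ and $b'=c-a'$. Then $a,a'\ge1$ and
$$d=aa',\qquad\ell=ab+a'b',\qquad U_J=S_\mu\mathbb C^b\otimes S_\nu\mathbb C^{b'}. \tag{5}$$
For $\mu\ne0$ we have $\dim S_\mu\mathbb C^m-\dim S_\mu\mathbb C^b\ge a$. So if $\mu$ and $\nu$ are both nonzero, (3) gives $\gamma\ge d$, which contradicts (1).

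By symmetry let $\nu=0$. Then $a'=c$ by (4), and (2) becomes $f(m)-f(b)<a$. Every section of $\mathcal U^*$ has a zero, so $|\mu|\ge2$. Lemma 4.1 leaves three cases.

* $|\mu|=2$. These are the bundles of rows 1 and 2.
* $\mu=(1^b)$ and $a=1$. Here (1) gives $b+1>bc$, so $c=1$. These are the bundles of row 3.
* $\mu=(1^3)$ and $m=5$. Here $s=7$ and $\gamma=3$, so (1) gives $c=2$. This is row 4.

### 5.2. Types B, C, D

Now $X$ parametrizes isotropic $m$-planes in $\mathbb C^{2m+c}$. Put $\epsilon=0$ in the orthogonal case and $\epsilon=1$ in the symplectic case. In the orthogonal case $c\ne2$, and we take one component if $c=0$. Then $N=mc+\binom{m+\epsilon}2$, and $L$ is isogenous to $GL_m\times G_0$, where $G_0=SO_c$ or $Sp_c$. We write weights in the usual coordinates and use the diagram automorphism of $D_n$ freely.

**Case I: $X=D_n/P_n$ and $n-1\in\operatorname{supp}\lambda$.** For $n=4$, triality turns $X$ into a quadric, which is treated below. Let $n\ge5$.

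Here $J$ is a chain ending in $\sigma=n$, and $d=|J|\le n-1$. So $r>N-d\ge\binom{n-1}2>n$. Since $\lambda_{n-1}>\lambda_n$ and $U$ is not the dual standard module, $\lambda_1-\lambda_n\ge2$.

If $d=1$, then $\gamma=0$ and $U=T_u$. The sum of the last two coordinates then ranges over an interval of length at most $1$ on the weights of $U$. But this length is $\lambda_1+\lambda_2-\lambda_{n-1}-\lambda_n\ge2$.

If $d\ge2$, then $n-1\in\partial J$, so the last coordinate is at most $\lambda_n+1$ on $T_u$. The weight spaces with last coordinate $\lambda_1$ form a nontrivial $SL_{n-1}$-module, of highest weight $(\lambda_2,\dots,\lambda_n)$. Hence $\gamma\ge n-1\ge d$. So Case I does not occur.

**Case II: only $GL_m$ is active, and we are not in Case I.** By (4), $\lambda$ is a partition $\mu$ and, for some $a,b\ge1$ with $a+b=m$,
$$U_J=S_\mu\mathbb C^b,\qquad\ell=ab,\qquad d=ac+\tbinom{a+\epsilon}2 .$$
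As $d/N\le a/m$, inequality (2) and Lemma 4.1 give $|\mu|\le2$ or $r_J=1$. If $|\mu|=1$, then $0\le\gamma=a(1-b)$, so again $r_J=1$.

The first inequality in (1) reads $r_J>bc+\binom{b+\epsilon}2$. Whether $r_J=1$ or $|\mu|=2$, this forces $c=\epsilon=0$ and $\mu=(j)$. If $j\ge2$, then $\gamma\ge\dim S^j\mathbb C^a>d$. So $j=1$, which is row 5.

**Case III: both factors are active.** Then $J=\{b+1,\dots,m+a'-1\}$ has type $A$, and $d=aa'$ with $a=m-b<m$. Write $U=U_1\otimes U_2$. As before, $\dim(U_1/U_{1,J})\ge a$.

All weights of $U_{2,J}$ have their first $a'$ coordinates equal to some $h>0$. Change the sign of one of these coordinates in the highest weight, or of two of them if $G_0=SO_{2a'}$. This gives $\dim(U_2/U_{2,J})\ge a'$, except when $G_0=SO_4$ and $a'=2$. There $U_{2,J}$ is a line, so the bound fails only if $\dim U_2=2$.

When the bound holds, (3) contradicts (1). In the remaining case $s\le\dim U_1+1$, so $s-\gamma\le2$. But (1) gives $s-\gamma\ge N-2d+2>2$.

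**Case IV: only $G_0$ is active.** Write $J=\{1,\dots,m+a-1\}$ and $c'=c-2a\ge0$. Then $d=ma$. The first $a$ coordinates of the highest weight of the $G_0$-module $U$ equal some $h>0$. By (1),
$$s-\gamma\ \ge\ N-2d+2\ =\ mc'+\tbinom{m+\epsilon}2+2. \tag{6}$$

*First let $\epsilon=0$ and $c'\le1$.* Put $y=a+c'$. Then $r_J=1$ and $s=1+\binom y2$. By (1), $\binom y2\ge my+\binom m2$, so $y\ge3$. By (6), $r\le2s-2=y(y-1)$. Now $r=2^{y-1}$ if $h=\frac12$, and $r\ge\frac12\binom{2y}y$ otherwise. Hence $h=\frac12$, $y\le5$ and $m=1$.

* If $y=5$, then $\gamma=5\ge d$, which is impossible.
* If $y=4$, Proposition 3.2 gives $k=3$. It also shows that the dual variety of $\mathbb PY$ is the highest weight orbit, namely the spinor tenfold in $\mathbb P^{15}$. This variety is self-dual [T3], so biduality gives $k=5$, a contradiction.
* If $y=3$, we obtain row 6 and a triality image of row 5.

*Now let $\epsilon=1$ or $c'\ge2$.* Grade $U$ by the sum of the first $a$ coordinates. The Weyl group of $G_0$ shows that this grading is symmetric about $0$. The space $T_u$ has pieces of degrees $ah$, $ah-1$, $ah-2$, of dimensions $r_J$, $ac'$, $\binom{a+\epsilon}2$. If $ah>2$, then $s\le\gamma$, contrary to (6). Three possibilities remain.

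* *$h\ge1$ and $ah=2$.* Symmetry gives $s-\gamma\le\binom{a+\epsilon}2$. By (6), $\epsilon=1$, $a=2$, $m=1$ and $c'=0$. This is row 8.
* *$a=1$ and $1\le h<2$.* The piece of $U$ of degree $-h$ gives $\gamma\ge r_J-\epsilon$. So $s-\gamma\le c'+2\epsilon$, contrary to (6).
* *$h=\frac12$ and $a\le4$.* Here $\epsilon=0$ and $U$ is a spin or half-spin module. Its pieces have dimensions $\binom ai r_J$, where $r_J=2^{\lfloor(c'-1)/2\rfloor}$. Degree $ah-1$ gives $r_J\ge c'$, so $c'\ge7$. Hence
$$s-\gamma=2ac'+a(a-1)-(2^a-2)r_J\le2c'+2,$$
and (6) forces $m=1$. Then $a=d>\gamma\ge a(r_J-c')+\binom a2(r_J-1)$. So $a=1$ and $r_J=c'=8$. This is row 7.

## 6. Theorem B for the exceptional groups

Put $z=\ell+d$ and $p=r_J/r$. The number $p$ is a product, over the active simple factors, of the ratios in Lemma 4.2. Inequalities (1) give
$$r_J\ge N-z+1,\qquad r-r_J\le z-1,\qquad z>(1-p)N. \tag{7}$$
In particular,
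$$p\le\tfrac12\quad\Longrightarrow\quad 2z\ge N+2\ \text{ and }\ r\le2z-2. \tag{8}$$
Counting roots gives
$$z=|\Phi_L^+|-|\Phi_R^+|+g,\qquad\text{where }g=|\Phi_J^+|-2|\Phi^+_{J\setminus\sigma}|. \tag{9}$$

### 6.1. $G_2$ and $F_4$

For $G_2$ we have $r_J=1$, $z=2$ and $N=5$, contrary to (7).

For $F_4$ the root counts are symmetric, so take $\sigma=1$ or $2$.

Let $\sigma=1$, so $N=15$. For $J=\{1\},\{1,2\},\{1,2,3\}$ we get $z=7,9,10$. In these three cases $p\le\frac12$, $p\le\frac12\cdot\frac23$ and $r_J=1$ respectively. Each contradicts (7).

Let $\sigma=2$, so $N=20$. Then $z\le4+7$, so $r_J>1$. This forces $R=\{4\}$, $J\subset\{1,2\}$, $z\le5$ and $p\le\frac23$, again contrary to (7).

### 6.2. The numbers $g$ for $E_n$

If $J$ has type $A$, with $i-1$ and $j-1$ nodes on the two sides of $\sigma$, then $g=\frac12\bigl(i+j-(i-j)^2\bigr)\le\min(i,j)$. The other proper connected subdiagrams give these values of $g$.

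| $J$ | $\sigma=1$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $\{2,\dots,5\}$ | | 0 | 0 | 6 | 0 | | | |
| $\{2,\dots,6\}$ | | 0 | 0 | 10 | 6 | −4 | | |
| $\{2,\dots,7\}$ | | 0 | 0 | 14 | 12 | 4 | −10 | |
| $\{2,\dots,8\}$ | | 0 | 0 | 18 | 18 | 12 | 0 | −18 |
| $\{1,\dots,5\}$ | −4 | 0 | 6 | 10 | 0 | | | |
| $\{1,\dots,6\}$ | −4 | 6 | 14 | 22 | 14 | −4 | | |
| $\{1,\dots,7\}$ | 3 | 21 | 31 | 43 | 37 | 21 | −9 | |

### 6.3. $E_n$ with $\sigma=1$ or $\sigma=n$

For $E_6$ we may take $\sigma=1$. The group $[L,L]$ is simple of type $D$ or $E$ and has rank at least $5$. So $p\le\frac12$. Since $g\le3$, (8) and (9) give $r\le2|\Phi_L^+|+4<\dim[L,L]$. Hence $U$ is a vector module, a half-spin module, or a module of dimension $27$ or $56$.

The bundle $E_{\omega_1}$ on $E_7/P_7$ is the tangent bundle, whose top Chern class is nonzero.

In all other cases $U_{\{\sigma\}}\supset U_J$ is a line or the standard module of a subgroup of type $A$. So its nonzero vectors are $L$-conjugate to highest weight vectors. Let $P_\lambda$ be the stabilizer of the highest weight line. Then $s-1=\dim L/(L\cap P_\lambda)$ and $N-d=\dim G/P_\lambda-(s-1)$. Thus (1) requires $2(s-1)\ge\dim G/P_\lambda$.

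| $X$ | $\lambda$ | $s-1$ | $\dim G/P_\lambda$ |
|---|---|---|---|
| $E_n/P_1$, $n=6,7,8$ | $\omega_n$ | 8, 10, 12 | 16, 27, 57 |
| | $\omega_2$ | 10, 15, 21 | 21, 42, 92 |
| | $\omega_3$ | 10, 15, 21 | 25, 47, 98 |
| $E_7/P_7$ | $\omega_6$ | 16 | 42 |
| $E_8/P_8$ | $\omega_7$ | 27 | 83 |

Only row 9 of Theorem B survives.

### 6.4. $E_n$ with $1<\sigma<n$

For $E_6$ we may take $\sigma\le4$. If $R\neq\varnothing$, then $R$ contains an end node, so $J\subset\{1,\dots,n-2\}$ or $J\subset\{2,4,5,\dots,n\}$. Formula (9) now gives an upper bound $z_0$ for $z$, and a better bound $z_1$ valid when $R\ne\varnothing$. The entries below are $(N,z_0,z_1)$.

| $\sigma$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|
| 2 | (21, 16, 15) | (42, 27, 21) | (92, 49, 33) |
| 3 | (25, 17, 12) | (47, 30, 21) | (98, 53, 35) |
| 4 | (29, 17, 8) | (53, 32, 19) | (106, 57, 35) |
| 5 | | (50, 27, 15) | (104, 53, 29) |
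| 6 | | (42, 25, 22) | (97, 44, 25) |
| 7 | | | (83, 39, 38) |

Since $z_0<N$, (7) gives $r_J\ge2$. So $R$ meets $\operatorname{supp}\lambda$, and $z\le z_1$.

*Suppose $p\le\frac12$.* By (8), only $E_7/P_6$ and $E_6/P_2$ remain.

For $E_7/P_6$, (7) and (8) force $z=22$, $r_J=21$ and $r=42$. The factor $D_5$ contains $R$, so it is active. But it has no nontrivial irreducible module of dimension dividing $42$.

For $E_6/P_2$, the set $J=\{2\}$ has $z=10$, contrary to (8). Otherwise $R\subset\{1,6\}$, so $p\le\frac13$. Also $z\le14$, because $g\le0$ when $|R|=1$. This contradicts (7).

*Suppose $p>\frac12$.* By Lemma 4.2 and (4), each active simple factor is some $SL_m$ and contains exactly one node of $\partial J$. Number its nodes so that this node is $b$ and the support of $\lambda$ in this factor lies to its left. Then $b>m/2$. Inactive factors lie in $J$. So $\partial J$ determines $J$, and
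$$\ell=\sum b(m-b),\qquad p\le\prod b/m .$$
These are all the configurations with $\prod b/m>\frac12$.

| $\sigma$ | $\partial J$ | $n$ | $z$ | $\prod b/m$ |
|---|---|---|---|---|
| 2 | 4 | 7, 8 | $3n-8$ | $(n-3)/n$ |
| 3 | 4 | 6, 7, 8 | $2n-4$ | $(n-3)/(n-1)$ |
| 3 | 5 | 8 | 18 | 4/7 |
| 4 | 3 | 6, 7, 8 | $2n-4$ | 2/3 |
| 4 | 5 | 6, 7, 8 | $n+2$ | $(n-4)/(n-3)$ |
| 4 | 6 | 8 | 21 | 3/5 |
| 4 | 3, 5 | 8 | 8 | 8/15 |
| 5 | 4 | 7, 8 | $n+2$ | 3/5 |
| 5 | 6 | 7, 8 | $n+5$ | $(n-5)/(n-4)$ |
| 6 | 7 | 8 | 18 | 2/3 |

In every line $z\le(1-\prod b/m)N$, contrary to (7).

## 7. The listed bundles are defective

*Rows 1 and 2.* A symmetric or skew form on $\mathbb C^n$ has an isotropic $m$-plane exactly when its corank is at least $2m-n$. So $k=0$ if $2m\le n$. Otherwise
$$(k,t)=\left(\tbinom{2m-n+1}2,\tbinom{n-m}2\right)\ \text{for }S^2\mathcal U^*,\qquad (k,t)=\left(\tbinom{2m-n}2,\tbinom{n-m+1}2\right)\ \text{for }\Lambda^2\mathcal U^*.$$
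This gives the stated ranges and values of $\tau$.

*Row 3.* The bundle is $\Omega^1(2)$ on $\mathbb P^{n-1}$. Its sections are skew forms, and they vanish on their kernels. So it is defective exactly when $n$ is even.

*Row 5.* A non-isotropic vector of $\mathbb C^{2n}$ is orthogonal to no maximal isotropic subspace. So $k>0$, while $r\le N$.

*Rows 4, 6, 8 and 9.* Here $r\le N$, and $V^*$ has a nonconstant invariant, of degree $7$, $2$, $4$ and $3$ respectively [SK]. It suffices to show that $M$ lies in the null cone. In rows 4, 6 and 9, a central one-parameter subgroup of $L$ has only positive weights on $M$. They are proportional to $(1,8)$, $(1)$ and $(1,4)$ respectively. In row 8, such a subgroup contracts $M$ onto the standard module of $Sp_4$, which has no nonconstant invariants.

*Row 7.* Again $M$ has a single nonzero central weight, so $Y$ lies in the null cone of the $32$-dimensional half-spin module. The orbits in this null cone have dimensions $0,16,25,31$ [I]. Since $\dim Y\le10+16$, we get $k\ge7$ and $t\ge1$.

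In rows 3–9 the set $J$ was identified in Sections 5 and 6. Proposition 3.2 then gives $k=7$ in row 7 and $k=1$ in the others. This proves Theorem B. ∎

## 8. Proof of Theorem C

Necessity is clear. For sufficiency, take a counterexample with as few summands as possible. It has at least two summands, none of them trivial, and $t\ge k>0$.

For general $\phi$, a nonzero $u\in K_\phi$ has nonzero components in all summands, since otherwise a proper subsum would have $k>0$. So the set $J$ of Proposition 3.2 avoids every $\operatorname{supp}\lambda_j$.

Use the notation of (5). By (3), a summand $S_\mu\mathcal U^*\otimes S_\nu\mathcal Q$ with $\mu,\nu\ne0$ would give $\gamma\ge d$. Hence $E=E'\oplus E''$, where $E'$ is a sum of bundles $S_\mu\mathcal U^*$ and $E''$ is a sum of bundles $S_\nu\mathcal Q$, with $|\mu|,|\nu|\ge2$.

If $E''=0$, exactness gives $b'=0$, and (2) reads $\sum_j\bigl(f_j(m)-f_j(b)\bigr)<a$. This contradicts Lemma 4.1, since there are at least two summands. By symmetry, $E'$ and $E''$ are both nonzero, and $b,b'\ge1$.

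Split $r$, $r_J$, $s$ and $\gamma$ accordingly, so that $s'=r'_J+ab$ and $s''=r''_J+a'b'$. Exactness gives $\gamma',\gamma''\ge0$, so both are less than $d=aa'$. Put $e'=s'-ba'$ and $e''=s''-b'a$. Then
$$k=e'+e''-bb'.$$
By Lemma 4.1, $E'$ is of one of three types, and so is $E''$.

(i) $s'/b\le r'/m$. Then $s'/b\le\gamma'/a<a'$, so $e'<0$.

(ii) $E'=\Lambda^b\mathcal U^*$ with $b\ge3$, and $a=1$ or $(a,b)=(2,3)$. Then $\gamma'<aa'$ gives $a'\ge a$. So $e'=1+b(a-a')\le1$, with equality only if $a=a'$.

(iii) $E'=S^2\mathcal U^*$ or $\Lambda^2\mathcal U^*$. Put $\epsilon'=1$ or $0$ respectively. General sections of $E'$ have zeros, so $c-m+1-\epsilon'\ge0$. A direct computation gives
$$e'=bb'-\tbinom b2-b(c-m+1-\epsilon')\le bb'.$$

In all cases $e',e''\le bb'$. So $k>0$ excludes type (i) on either side. It also excludes type (ii) on both sides, since then $bb'\ge9$.

Suppose $E'$ has type (iii) and $E''$ has type (ii). Then $k>0$ forces $e'=bb'$ and $e''=1$. Hence $b=1$, $c\le m$ and $a=a'$. But then $c-m=b'-b\ge2$, a contradiction. The opposite case is symmetric.

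So both have type (iii). With $x=c-m$ and $y=b-b'$, we have $\epsilon'-1\le x\le1-\epsilon''$ and
$$k=-\tfrac12y^2-xy+(\epsilon'-\tfrac12)b+(\epsilon''-\tfrac12)b'.$$

* If $\epsilon'=\epsilon''=1$, then $c=m$ and $r=m(m+1)>N$.
* If $\epsilon'=1$ and $\epsilon''=0$, then $x\in\{0,1\}$ and $k=-\frac12y(y+2x-1)\le0$. The opposite case is symmetric.
* If $\epsilon'=\epsilon''=0$, then $k\le-\frac12y^2+|y|-1<0$.

Each case is a contradiction. ∎

## 9. Proof of Theorem D

Suppose $E$ is defective, and take $J$ from Proposition 3.2. Decompose $\mathfrak n=\bigoplus\mathfrak n_\chi$ under the centre of $L$, and put $\pi_\chi=\dim(\mathfrak n_\chi\cap\mathfrak s_J)/\dim\mathfrak n_\chi$. Choose $\sigma\in\Sigma$ with $\pi=\pi_\sigma$ maximal.

**Step 1: $d/N\le\pi$.** If $\mathfrak n_\chi$ contains no simple root vector, there is a nonzero bracket map $\mathfrak n_\alpha\otimes\mathfrak n_{\chi-\alpha}\to\mathfrak n_\chi$ with $\alpha\in\Sigma$. Use Hermitian forms invariant under a compact form of $L$ adapted to the maximal torus. By Schur's lemma, a multiple $\iota$ of the adjoint map is an isometric embedding.

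Comparing weights shows that $\iota$ maps $\mathfrak n_\chi\cap\mathfrak s_J$ into $(\mathfrak n_\alpha\cap\mathfrak s_J)\otimes\mathfrak n_{\chi-\alpha}$. Let $e$ be the orthogonal projector of $\mathfrak n_\alpha$ onto $\mathfrak n_\alpha\cap\mathfrak s_J$. Then
$$\dim(\mathfrak n_\chi\cap\mathfrak s_J)\le\operatorname{tr}\bigl(\iota^*(e\otimes1)\iota\bigr)=\pi_\alpha\dim\mathfrak n_\chi ,$$
because averaging over the compact form replaces $e$ by the scalar $\pi_\alpha$. Summing over $\chi$ proves the claim. Since $d>0$, we also get $\sigma\in J$.

**Step 2: reduction to one simple factor.** To contradict (2), it suffices to prove $\dim LU_J\le(1-\pi)r$ for each summand separately. So let $U$, $r$ and $\lambda$ now refer to one summand with $U_J\ne0$.

As $\sigma\notin\operatorname{supp}\lambda$ and the determinant is ample, some active simple factor $H$ has its diagram $C$ adjacent to $\sigma$, say at the node $v$. Let $J_0$ be the component of $J\cap C$ containing $v$, or $\varnothing$ if $v\notin J$. Let $R_0$ consist of the nodes of $C$ that are neither in nor adjacent to $J_0\cup\{\sigma\}$.

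Write $U=W\otimes\mathbb C^q$ with $W$ an irreducible $H$-module. Then $U_J\subset W_0\otimes\mathbb C^q$, where $W_0=V_{R_0}(\lambda)$. Put $p=p_{R_0}(\lambda)$, and let $\ell_0$ be the dimension of the $H$-orbit of the subspace $W_0$. This orbit is a flag variety, so $\ell_0<\frac12\dim H\le r/4$. We have $\dim LU_J\le pr+\ell_0$, so we must show
$$p+\pi+\ell_0/r\le1. \tag{10}$$
The highest weight $-\sigma$ of $\mathfrak n_\sigma^*$ restricts to a positive multiple of $\omega_v$ on $C$. Lemma 4.2(a) therefore gives $\pi\le p_{J_0}(\omega_v)$.

**Step 3: $H=SL_m$.**

* Suppose $v$ is an end node, or $J_0\ne\varnothing$ and the support of $\lambda$ in $C$ lies on one side of $J_0$. After renumbering, $W=S_\mu\mathbb C^m$ and $W_0=S_\mu\mathbb C^b$, with $|\mu|\ge2$. Put $a=m-b$. Then $\ell_0\le ab$ and $\pi\le a/m$. So (10) follows from $q(f(m)-f(b))\ge a$. Lemma 4.1 gives this if $q\ge2$. It also gives it if $q=1$, since the exceptions have $\dim W\le\dim H$.
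* Suppose $J_0=\varnothing$ and, after renumbering, $2\le v\le m/2$. Then $p\le1-v/m$, while $\pi\le1/\binom mv$ and $\ell_0/r\le v(m-v)/(2m^2-2)$ are both at most $v/2m$.
* Otherwise $J_0=\{b_1+1,\dots,m-b_2-1\}\ne\varnothing$ has support of $\lambda$ on both sides. Then $p\le\min(b_1,b_2)/m$. Also $\pi$ is at most the probability that a random $v$-subset of $m$ letters contains $b_1$ given letters and avoids $b_2$ others. If $\min(b_1,b_2)=1$, then $p\le\frac14$ and $\pi\le\frac12$. If not, $p\le\frac12$ and $\pi\le\frac14$.

**Step 4: $H$ not of type $A$.** By Lemma 4.2(c), both $p$ and $\pi$ are at most $\frac12$. It suffices to show that one of them is at most $\frac14$.

Suppose $H$ is classical and $v$ is its first node. If $J_0=\varnothing$, then $\pi\le\frac14$. Otherwise the first two coordinates are constant and positive on the weights of $W_0$, and their four sign changes give $p\le\frac14$.

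In the remaining cases $V_C(\omega_v)$ is a half-spin module of $D_5$, $D_6$ or $D_7$, or the module of dimension $8$, $14$, $27$ or $56$ of $B_3$, $C_3$, $E_6$ or $E_7$. If $R_0=\varnothing$, then $p=1/\dim W\le\frac14$. Otherwise $J_0$ misses an end node and its neighbour. Then $\pi\le\frac14$ in the half-spin cases, and $\pi\le\frac28,\frac2{14},\frac5{27},\frac6{56}$ in the other four. This proves (10). ∎

**An example in higher Picard rank.** Let $m=2q$, $G=\mathrm{Spin}_{2m+4}$, $\Sigma=\{2,m+2\}$ and $\lambda=(q,1,1,0,\dots,0)$. Then $\det E_\lambda$ is ample, $r=2q^2$ and $N=r+7q+1$. On a fibre $D_m/P_m$ of $X\to G/P_2$, the bundle is $(\mathcal U^*)^{\oplus q}$. A section restricts there to $q$ vectors of $\mathbb C^{2m}$, and it vanishes at the maximal isotropic subspaces containing them. So $t\ge\binom q2$ and $k\ge\binom q2-7q-1$. For every $q\ge16$, a general section therefore vanishes nowhere, although $r<N$.
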